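\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\Ex}{\mathbf{Ex}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Ties}{\mathsf{Ties}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Sharp Estimates for the Onset of Dominance\\ in Balls-in-Bins Processes with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a balls-in-bins process with feedback function $f$, a bin holding $j$ balls attracts the next ball with weight $f(j)$. Oliveira proved, for two bins and regular superlinear $f$, that a bin with a clear majority of $n$ balls ever loses a fixed part of its share with probability at most $e^{-n^{\gamma}}$.

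We determine this probability for \emph{every} positive $f$ and any number of bins: it is $\exp(-\Lambda+O(\ln(n+\Lambda)))$ for an explicit $\Lambda$. We identify the nondecreasing $f$ for which the leader keeps its share, and show that the probability is then exponentially small in $n$. For two bins and $f(j)=j^p$ we find its asymptotics, including the constant factor. We also remove the regularity assumptions from Oliveira's estimate of the time until imbalance, and prove that for $f(j)=j^p$, $p>1/2$, the probability of more than $n$ ties is $\sim\mathrm{const.}\times n^{1-2p}$.
\end{abstract}

\section{Introduction}

Fix a function $f:\N\to(0,+\infty)$ and $B\ge2$ nonempty bins. Balls arrive one at a time. When the bins hold $I_1,\dots,I_B$ balls, the next one goes to bin $i$ with probability
\[
\frac{f(I_i)}{f(I_1)+\dots+f(I_B)}.
\]
This is the \emph{balls-in-bins process with feedback function $f$}, studied by Drinea, Frieze and Mitzenmacher \cite{DFM} and by Khanin and Khanin \cite{KK}. The choice $f(j)=j$ gives P\'olya's urn. If $\sum_j1/f(j)<+\infty$, then almost surely one bin receives all but finitely many balls \cite{Davis,KK}; this is called \emph{monopoly}.

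Oliveira \cite{O} described how monopoly sets in, for two bins and a class of smooth superlinear functions that he calls \emph{valid}. He proved three things. First, if a bin has a fraction $\alpha$ of $n$ balls and $\alpha<\beta<1/2$, its fraction ever exceeds $\beta$ with probability at most $e^{-n^\gamma}$, for some $\gamma>0$. Second, the number of balls in the losing bin has tail $\sim\mathrm{const.}\times\sum_{j\ge n}1/f(j)$. Third, a similar formula gives the probability that the bins are still comparable at a late time. He suggested that validity is only a convenience, and left open the problem of making the first estimate precise.

The second result is now known for all $f$ with summable reciprocals, by an argument of Pemantle reported by Cotar and Limic \cite{CL}. Gottfried and Grosskinsky \cite{GG2} extended it to many bins with different feedback functions. Less is known about the first. For $f(j)=j^p$ and $\beta=1/2$, Oliveira and Spencer \cite{OS} found the logarithm of the probability up to an error $O(n^{2/3})$. Gottfried and Grosskinsky \cite{GG1} identify the likely winner and the typical trajectory from a large initial state. Franchini \cite{Fr} proves a sample-path large deviation principle for urns whose transitions depend only on the current proportions. Our results are as follows.

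\begin{enumerate}
\item \emph{Imbalanced start.} For arbitrary $f$ and $B$, we estimate from both sides the probability that the leader's rivals ever reach a combined share $\beta\le1/2$ (Theorem~\ref{thm:main}). The two bounds have the same exponent and differ only by polynomial factors.

\item \emph{When the leader keeps its share.} For nondecreasing $f$, the first result of \cite{O} holds if and only if $f(j)/j$ is asymptotically nondecreasing (Theorem~\ref{thm:criterion}). In that case $e^{-n^\gamma}$ improves to $e^{-nD(\alpha\|\beta)+o(n)}$, where $D$ is relative entropy. The result can fail for increasing $f$ with $j^2\le f(j)\le5j^2$.

\item \emph{Exact rates and constants.} For two bins we compute the exponential rate for every valid $f$ and every regularly varying $f$ of index $p>1$. For $f(j)=j^p$ we find the probability up to a factor $1+o(1)$ (Theorems~\ref{thm:rate} and~\ref{thm:half}). This answers the question in \cite{O} and sharpens \cite{OS}.

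\item \emph{The time until imbalance.} The third result of \cite{O} holds under the monopoly condition alone, and has a local form for any number of bins (Theorem~\ref{thm:local}). For general $f$ and two bins this was known up to constant factors \cite{CL}; see also Zhu's thesis \cite{Zhu} for related two-bin asymptotics.

\item \emph{The number of ties.} For $f(j)=j^p$, Jiang, Figueiredo, Ribeiro and Towsley \cite{JFRT} showed that more than $n$ ties occur with probability $O(n^{-p})$ if $p>1$ and $\Omega(n^{-p})$ if $1/2<p<1$. We show that the probability is $\sim\mathrm{const.}\times n^{1-2p}$ for all $p>1/2$ (Theorem~\ref{thm:ties}).
\end{enumerate}

Like the papers above, we rely on Rubin's exponential embedding \cite{Davis}, and our exponent $\Lambda$ comes from Laplace transforms of the kind used in \cite{OS}. Two observations allow us to drop all assumptions on $f$. Log-concavity shows that the Chernoff bound for any one way of catching up is nearly sharp. And although there are infinitely many ways of catching up, polynomially many martingales control all of them.

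Sections~\ref{sec:prelim}--\ref{sec:sums} collect notation and tools. Section~\ref{sec:start} treats items 1 and 2, and the next three sections treat items 3--5. Section~\ref{sec:last} lists an extension and what remains open.

\section{Preliminaries}\label{sec:prelim}

\emph{Notation.} We write $\N=\{1,2,\dots\}$. For a vector $k$, $|k|$ is the sum of its coordinates, and inequalities between vectors are coordinatewise. $\Prob_a$ refers to the process started from the state $a$. As in \cite{O}, $[n,\alpha]$ is the two-bin state $(\lceil\alpha n\rceil,n-\lceil\alpha n\rceil)$, and
\[
S_r(n,m)=\sum_{j=n}^{m-1}f(j)^{-r},\qquad S_r(n)=S_r(n,+\infty).
\]
We set $D(\alpha\|\beta)=\alpha\ln\frac\alpha\beta+(1-\alpha)\ln\frac{1-\alpha}{1-\beta}$.

\medskip
\emph{Feedback functions.} Nothing is assumed about $f>0$ unless stated. An increasing $f$ is \emph{valid} \cite{O} if it has a $C^1$ extension for which $h(u)=uf'(u)/f(u)$ satisfies $\liminf_{u\to\infty}h(u)>1$, $h(u)=o(u^{1/4})$, and
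\[
\sup_{u\le t\le u^{1+\eps}}|h(t)/h(u)-1|\le C\eps\qquad(0<\eps<1,\ u\text{ large}).
\]
It is \emph{regularly varying of index $p$} if $f(\lfloor un\rfloor)/f(n)\to u^p$ for each $u>0$. For such functions we use the uniform convergence theorem, Potter's bounds and Karamata's theorem \cite[Chapter 1]{BGT}.

\medskip
\emph{Log-concave distributions.} Log-concavity of a density is preserved by convolution and by nondegenerate weak limits. Hence sums and differences of independent exponential variables are log-concave. A log-concave distribution has a nondecreasing hazard rate. We also need the following facts.

\begin{lemma}[{\cite[Lemmas 5.4 and 5.5]{LV}}]\label{lem:lc}
If $Y$ has a log-concave density $\phi$, mean $\mu$ and variance $\sigma^2$, then $\Prob(Y>\mu)\ge1/e$, $\sup\phi\le1/\sigma$ and $\phi(\mu)\ge1/(8\sigma)$.
\end{lemma}

\section{The exponential embedding}\label{sec:embed}

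\subsection{Definition}

Let $X(i,j)$, $1\le i\le B$, $j\in\N$, be independent exponential variables, $X(i,j)$ having rate $f(j)$. Given an initial state $a$, put
\[
T_i(k)=\sum_{j=a_i}^{k-1}X(i,j),\qquad N_i(t)=\sup\{k\ge a_i: T_i(k)\le t\}.
\]
Thus $T_i(k)$ is the time at which bin $i$ reaches $k$ balls. By Rubin's theorem \cite{Davis}, the successive states of $(N_1(t),\dots,N_B(t))$, up to the first time a coordinate becomes infinite, form a balls-in-bins process started from $a$. The same holds if each bin has its own feedback function $f_i$.

We will often change the rates. For $\theta>-r$, the exponential law of rate $r$ has density
\begin{equation}\label{eq:tilt}
t\mapsto(1+\theta/r)^{-1}e^{\theta t}
\end{equation}
with respect to the exponential law of rate $r+\theta$.

\subsection{Visits and ties}

Let $G(a,k)$ be the probability that the process started from $a$ visits the state $k$.

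\begin{lemma}\label{lem:visit}
Let bin $i$ have feedback function $f_i$, and let $g_{i,m}$ be the density of $T_i(m+1)$. For all $k\ge a$,
\[
G(a,k)=\frac{\sum_if_i(k_i)}{\prod_if_i(k_i)}\int_0^\infty\prod_ig_{i,k_i}(t)\,dt .
\]
In particular, for two bins with feedback function $f$,
\begin{equation}\label{eq:visit}
G(a,k)=\Big(\frac1{f(k_1)}+\frac1{f(k_2)}\Big)\phi(0),
\end{equation}
where $\phi$ is the continuous density of $T_1(k_1+1)-T_2(k_2+1)$.
\end{lemma}

\begin{proof}
The expected time that the continuous-time process spends at $k$ is $G(a,k)/\sum_if_i(k_i)$. By independence it also equals $\int_0^\infty\prod_i\Prob(N_i(t)=k_i)\,dt$. Finally,
\[
\Prob(N_i(t)=m)=\Ex\big[e^{-f_i(m)(t-T_i(m))};\,T_i(m)\le t\big]=g_{i,m}(t)/f_i(m).\qedhere
\]
\end{proof}

For two bins, a \emph{tie at level $j$} is a visit to $(j,j)$. For $m\ge\max(a_1,a_2)$ put $Y_m=T_1(m)-T_2(m)$. If $S_2(1)<+\infty$, then $Y_m$ converges almost surely to a variable $Y$ with no atoms.

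\begin{lemma}\label{lem:sym}
Suppose that $S_2(1)<+\infty$, $m\ge\max(a_1,a_2)$ and $a\ne(m,m)$. The probability of a tie at some level $j\ge m$ is $2\Prob(YY_m<0)$.
\end{lemma}

\begin{proof}
If $Y_j$ and $Y_{j+1}$ have opposite signs, there is a tie at level $j$. So $YY_m<0$ forces a tie at some level $j\ge m$. At the time of the first such tie, $Y_m\ne0$ is already determined. By lack of memory, the conditional law of $Y$ at that time is symmetric and has no atoms.
\end{proof}

\section{Two estimates for sums of exponentials}\label{sec:sums}

The first estimate says that the Chernoff bound for a sum of exponentials is nearly sharp, whatever the rates are.

\begin{lemma}\label{lem:lower}
Let $T$ be a nonempty finite sum of independent exponential variables with rates $r_j$. For $\theta>-\min_jr_j$, put
\[
t=\sum_j\frac1{r_j+\theta},\qquad\lambda=\sum_j\ln(1+\theta/r_j)-\theta t .
\]
Then $\lambda\ge0$. Moreover, $e^{-\lambda}/(44(1+\lambda))$ is a lower bound for $\Prob(T<t)$ if $\theta\ge0$, and for $\Prob(T>t)$ if $\theta\le0$.
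\end{lemma}

\begin{proof}
Let $Q$ be the law with rates $r_j+\theta$. Put $Z=t-T$ in the first case and $Z=T-t$ in the second. By \eqref{eq:tilt},
\[
\Prob(Z>0)=e^{-\lambda}\,\Ex_Q\big[e^{-|\theta|Z};Z>0\big].
\]
Under $Q$, $Z$ is log-concave with mean $0$ and variance $\sigma^2=\sum_j(r_j+\theta)^{-2}$. By Lemma~\ref{lem:lc}, $Q(Z>0)\ge1/e$ and the hazard rate of $Z$ is at least $1/(8\sigma)$ on $[0,+\infty)$. Given $Z>0$, then, $Z$ is stochastically smaller than an exponential variable of mean $8\sigma$. Hence the last expectation is at least $e^{-1}/(1+8\rho)$, where $\rho=|\theta|\sigma$.

Put $w_j=\theta/(r_j+\theta)<1$, so that $\sum_jw_j^2=\rho^2$. Then
\[
\lambda=\sum_j\big(-\ln(1-w_j)-w_j\big)\ge\sum_j\frac{w_j^2}{2(1+|w_j|)}\ge\frac{\rho^2}{2(1+\rho)} .
\]
Thus $\lambda\ge0$ and $\rho\le1+2\lambda$. It remains to note that $e(9+16\lambda)\le44(1+\lambda)$.
\end{proof}

The second is a standard local limit theorem.

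\begin{lemma}\label{lem:lclt}
Let $Z=\sum_j\pm(X_j-1/r_j)$, where the $X_j$ are independent exponential variables with rates $r_j$ and $\sigma^2=\sum_jr_j^{-2}<+\infty$. As $\eta=\sup_j(\sigma r_j)^{-1}\to0$, the density of $Z/\sigma$ converges uniformly to the standard normal density.
\end{lemma}

\begin{proof}
The characteristic function of $Z/\sigma$ converges pointwise to $e^{-t^2/2}$ by Lindeberg's theorem. By concavity of the logarithm, its modulus is
\[
\prod_j\big(1+t^2(\sigma r_j)^{-2}\big)^{-1/2}\le(1+t^2\eta^2)^{-1/(2\eta^2)}\le(1+t^2/2)^{-1}
\]
once $\eta^2\le1/2$. Apply Fourier inversion and dominated convergence.
\end{proof}

\section{Imbalanced start}\label{sec:start}

In this section and the next, bin $B$ is the \emph{leader} and starts with $y$ balls. The other bins are the \emph{challengers} and start with $x=(x_1,\dots,x_{B-1})$ balls. We put
\[
n=|x|+y,\qquad\alpha=|x|/n,\qquad\text{and assume }\alpha<\beta\le1/2 .
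\]

\begin{definition}
$\Reach_\beta$ is the event that at some time the challengers together hold at least a fraction $\beta$ of the balls.
\end{definition}

\subsection{Arbitrary feedback functions}

For $k\in\N^{B-1}$ let $\ell(k)=\lfloor(1-\beta)|k|/\beta\rfloor+1$. In the state $(k,m)$, the challengers' share is at least $\beta$ exactly when $m<\ell(k)$. Call $k$ a \emph{target} if $k\ge x$ and $\ell(k)>y$. Note that $k_i<\ell(k)$ for all $i$, because $\beta\le1/2$.

For $k\ge x$, $l>y$ and $\theta\in[0,+\infty)^{B-1}$, define
\begin{equation}\label{eq:L}
L_{k,l}(\theta)=\sum_{i<B}\sum_{j=x_i}^{k_i-1}\ln\Big(1+\frac{\theta_i}{f(j)}\Big)+\sum_{j=y}^{l-1}\ln\Big(1-\frac{|\theta|}{f(j)}\Big)
\end{equation}
if $|\theta|<\min_{y\le j<l}f(j)$, and $L_{k,l}(\theta)=-\infty$ otherwise. This function is concave, vanishes at $0$, and tends to $-\infty$ as $|\theta|$ increases to $\min_{y\le j<l}f(j)$. We may therefore define
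\[
\Lambda(k)=\max_\theta L_{k,\ell(k)}(\theta),\qquad\Lambda=\inf_{k\text{ a target}}\Lambda(k)\in[0,+\infty).
\]

\begin{theorem}\label{thm:main}
For every $f:\N\to(0,+\infty)$, every $B\ge2$ and every initial state with $\alpha<\beta\le1/2$,
\[
\frac{e^{-\Lambda}}{\big(44(1+\Lambda)\big)^B}\le\Prob(\Reach_\beta)\le\big(en(\Lambda+Bn)\big)^{B-1}e^{-\Lambda}.
\]
\end{theorem}

We first show that one value of $\theta$ can handle many targets at once.

\begin{lemma}\label{lem:mart}
Fix $\theta$ and a real number $\lambda$. With probability at least $1-e^{-\lambda}$, the process visits no state $(k,m)$ such that $m<\ell(k)$ and $L_{k,\ell(k)}(\theta)\ge\lambda$.
\end{lemma}

\begin{proof}
Consider the following function of the current state:
\[
M=\prod_{i<B}\prod_{j=x_i}^{I_i-1}\Big(1+\frac{\theta_i}{f(j)}\Big)\prod_{j=y}^{I_B-1}\Big(1-\frac{|\theta|}{f(j)}\Big).
\]
One step multiplies $M$ by a factor whose conditional mean is
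\[
\frac{\sum_{i<B}(f(I_i)+\theta_i)+f(I_B)-|\theta|}{\sum_{i\le B}f(I_i)}=1.
\]
Stop the process as soon as $f(I_B)\le|\theta|$. Then $M$ is a positive martingale started from $1$. At a state $(k,m)$ as in the statement, $f(j)>|\theta|$ for all $y\le j<\ell(k)$. So the process has not been stopped, and $M\ge\exp L_{k,\ell(k)}(\theta)\ge e^\lambda$. The maximal inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Lower bound.} Fix a target $k$, let $l=\ell(k)$, and let $\theta$ maximize $L_{k,l}$. Put $t=\sum_{j=y}^{l-1}(f(j)-|\theta|)^{-1}$. The optimality conditions say that
\[
\sum_{j=x_i}^{k_i-1}\frac1{f(j)+\theta_i}\le t\qquad(i<B),
\]
with equality if $\theta_i>0$. Define
\[
\lambda_i=\sum_{j=x_i}^{k_i-1}\ln\Big(1+\frac{\theta_i}{f(j)}\Big)-\theta_it\quad(i<B),\qquad
\lambda_B=\sum_{j=y}^{l-1}\ln\Big(1-\frac{|\theta|}{f(j)}\Big)+|\theta|t .
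\]
Consider the $B$ independent events $\{T_i(k_i)<t\}$, $i<B$, and $\{T_B(l)>t\}$. We claim that $\lambda_i\ge0$ and that the $i$th event has probability at least $e^{-\lambda_i}/(44(1+\lambda_i))$. For $i=B$, and for $\theta_i>0$, this is Lemma~\ref{lem:lower}. If $\theta_i=0$, then $\lambda_i=0$ and $\Ex\,T_i(k_i)\le t$, so Lemma~\ref{lem:lc} applies (or else $k_i=x_i$ and the event is certain).

When all $B$ events occur, the challengers' total reaches $|k|$ while the leader has fewer than $l$ balls, so $\Reach_\beta$ occurs. Since $\sum_{i\le B}\lambda_i=\Lambda(k)$, we get
\[
\Prob(\Reach_\beta)\ge e^{-\Lambda(k)}\big(44(1+\Lambda(k))\big)^{-B}.
\]
Now take the supremum over $k$.

\emph{Upper bound.} We may assume $\Lambda>0$. Fix a target $k$ and let $l=\ell(k)$. Since $x_i<y$ and $k_i<l$, we can split \eqref{eq:L} at $j=y$:
\begin{equation}\label{eq:split}
L_{k,l}(\theta)=\sum_{i<B}U_i(\theta_i)-V(\theta),
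\end{equation}
where
\begin{align*}
U_i(t)&=\sum_{j=x_i}^{\min(k_i,y)-1}\ln\Big(1+\frac t{f(j)}\Big),\\
V(\theta)&=\sum_{j=y}^{l-1}\Big[-\ln\Big(1-\frac{|\theta|}{f(j)}\Big)-\sum_{i<B:\,k_i>j}\ln\Big(1+\frac{\theta_i}{f(j)}\Big)\Big].
\end{align*}
Each bracket is convex and vanishes at $0$. It is also nondecreasing in each $\theta_i$, since $1/(f(j)-|\theta|)\ge1/(f(j)+\theta_i)$. The point of the splitting is that the $U_i$ depend on $k$ in only finitely many ways, while $V$ can be bounded uniformly, as follows.

Let $\theta$ maximize $L_{k,l}$. The derivative of $L_{k,l}$ along the ray through $\theta$ vanishes at $\theta$. By convexity of $V$,
\[
V(\theta)\le\theta\cdot\nabla V(\theta)=\sum_{i<B}\theta_iU_i'(\theta_i)\le(B-1)y,
\]
because $\theta_iU_i'(\theta_i)$ is a sum of at most $y$ terms $\theta_i/(f(j)+\theta_i)<1$. As $L_{k,l}(\theta)\ge\Lambda$, there is a point $\theta'$ on the segment from $0$ to $\theta$ with $L_{k,l}(\theta')=\Lambda$. At this point,
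\[
\sum_{i<B}U_i(\theta_i')=\Lambda+V(\theta')\le\Lambda+(B-1)y .
\]
Let $\theta_i''\le\theta_i'$ be the smallest $t\ge0$ with $U_i(t)=\lfloor U_i(\theta_i')\rfloor$. Since $V(\theta'')\le V(\theta')$, we have
\[
L_{k,l}(\theta'')\ge\Lambda-(B-1).
\]
The vector $\theta''$ is determined by the integers $\min(k_i,y)$ and $\lfloor U_i(\theta_i')\rfloor$, $i<B$. As $k$ ranges over all targets, $\theta''$ therefore takes at most $(n(\Lambda+Bn))^{B-1}$ values. Apply Lemma~\ref{lem:mart} to each value, with $\lambda=\Lambda-(B-1)$, and sum the bounds.
\end{proof}

\subsection{When the leader keeps its share}

The relevant condition is that $f(j)/j$ be asymptotically nondecreasing:
\begin{equation}\label{eq:S}
\lim_{u\to\infty}\ \inf_{v\ge u}\ \frac{f(v)/v}{f(u)/u}=1 .
\end{equation}
Every valid function satisfies it, and so do $j$, $j\ln^2(j+1)$ and $2^j$.

\begin{theorem}\label{thm:criterion}
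(a) Suppose that \eqref{eq:S} holds, and fix $B$ and $\beta\le1/2$. As $n\to\infty$, uniformly over initial states with $\alpha<\beta$,
\[
\Prob(\Reach_\beta)\le\exp\big(-nD(\alpha\|\beta)+o(n)\big).
\]
For $f(j)=j$ this is an equality.

(b) Suppose that $f$ is nondecreasing and \eqref{eq:S} fails. Then there are $0<\alpha<\beta<1/2$ such that, with two bins, $\Prob_{[n,\alpha]}(\Reach_\beta)\ge1/e$ for infinitely many $n$.
\end{theorem}

For example, $f(j)=j+4^{\lceil\log_2j\rceil}$ is increasing, lies between $j^2$ and $5j^2$, and violates \eqref{eq:S}. So some regularity is needed in \cite[Theorem 3]{O}.

\begin{proof}
(a) Write $D=D(\alpha\|\beta)$, and consider first $f(j)=j$. The challengers' share converges to a $\mathrm{Beta}(|x|,y)$ variable $\xi$, and
\[
\Prob(\xi>\beta)=\Prob\big(\mathrm{Bin}(n-1,\beta)\le|x|-1\big)=e^{-nD+O(\ln n)}.
\]
From any state where the share is at least $\beta$, its limit has a log-concave Beta law with mean at least $\beta$. By Lemma~\ref{lem:lc} and the strong Markov property,
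\[
\Prob(\xi>\beta)\le\Prob(\Reach_\beta)\le e\,\Prob(\xi>\beta).
\]
This proves the claim for P\'olya's urn. Marking its quantities with a circle, we deduce from the lower bound in Theorem~\ref{thm:main} that $\Lambda^\circ\ge nD-O(\ln n)$.

Now let $f$ satisfy \eqref{eq:S}, and fix $\eps>0$. Choose $j_0$ such that $f(u)/u\le(1+\eps)f(v)/v$ for $v\ge u\ge j_0$, and assume $y\ge j_0$. For a target $k$, let $\vartheta$ maximize $L^\circ_{k,\ell(k)}$, so that $|\vartheta|<y$. Put
\[
\theta=\frac{f(y)}{(1+\eps)y}\,\vartheta .
\]
For $j\ge y$ we have $\theta_i/f(j)\le\vartheta_i/j$, so $V(\theta)\le V^\circ(\vartheta)$ in \eqref{eq:split}. For $j_0\le j\le y$ we have $\theta_i/f(j)\ge(1+\eps)^{-2}\vartheta_i/j$, so
\[
\ln(1+\theta_i/f(j))\ge\ln(1+\vartheta_i/j)-2\eps .
\]
Each term of $U_i^\circ(\vartheta_i)$ with $j<j_0$ is at most $\ln(1+n)$. Hence
\[
\Lambda(k)\ge\Lambda^\circ(k)-2\eps Bn-Bj_0\ln(1+n)
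\]
for all targets $k$. Thus $\Lambda\ge nD-o(n)$, and the upper bound in Theorem~\ref{thm:main} gives (a).

(b) There are $\eps\in(0,1)$ and pairs $u<v$, with $u$ arbitrarily large, such that $f(v)/v\le(1-\eps)f(u)/u$. Monotonicity forces $v\ge u/(1-\eps)$. Put $\delta=\eps/4$ and $\delta'=(1-\eps/2)\delta$, and define $\alpha$ and $\beta$ by
\[
\frac{1-\alpha}\alpha=1+\delta,\qquad\frac\beta{1-\beta}=1-\delta' .
\]
Then $\alpha<\beta<1/2$, since $(1-\delta')(1+\delta)>1$. Choose $n$ with $\lceil\alpha n\rceil=u$, so that $x=u$ and $y=(1+\delta)u+O(1)$. Let $k=\lceil(1-\delta')v\rceil$. Then $\ell(k)>v$, and $k\ge y$ for large $u$, because $(1-\delta')/(1-\eps)>1+\delta$. The mean of $T_2(\ell(k))-T_1(k)$ is
\[
S_1(k,\ell(k))-S_1(u,y)\ge\frac{v-k}{f(v)}-\frac{y-u}{f(u)}\ge\Big(\frac{\delta'}{1-\eps}-\delta-o(1)\Big)\frac u{f(u)}>0 .
\]
By Lemma~\ref{lem:lc}, $T_1(k)<T_2(\ell(k))$ with probability at least $1/e$. This event implies $\Reach_\beta$.
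\end{proof}

\section{Exact rates and constants}\label{sec:sharp}

We now take $B=2$, so that $a=(x,y)$ and $\alpha=x/n$ exactly.

\subsection{Thresholds below one half}

Let $p>1$, $0<\alpha<\beta<1/2$ and $s_0=(1-\alpha)/(1-\beta)$. For $0\le\theta<(1-\alpha)^p$ and $s\ge s_0$, define
\[
\Phi(\theta,s)=\int_\alpha^{\beta s}\ln(1+\theta u^{-p})\,du+\int_{1-\alpha}^{(1-\beta)s}\ln(1-\theta u^{-p})\,du
\]
and
\[
J_p(\alpha,\beta)=\inf_s\,\sup_\theta\,\Phi(\theta,s).
\]

\begin{theorem}\label{thm:rate}
Fix $\beta<1/2$, and let $n\to\infty$ with $\alpha$ in a compact subset of $(0,\beta)$.

(a) If $f$ is regularly varying of index $p>1$, then $\ln\Prob(\Reach_\beta)\sim-nJ_p(\alpha,\beta)$. If $f$ is valid, then $\ln\Prob(\Reach_\beta)\sim-nJ_{h(n)}(\alpha,\beta)$.

(b) If $f(j)=j^p$ with $p>1$, then
\[
\Prob(\Reach_\beta)\sim K_p(\alpha,\beta)\,e^{-nJ_p(\alpha,\beta)},
\]
where $K_p(\alpha,\beta)$ is positive, continuous in $\alpha$, and given by \eqref{eq:K} below.
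\end{theorem}

We begin with the geometry of $\Phi$. Subscripts on $\Phi$ denote partial derivatives.

\begin{lemma}\label{lem:saddle}
There is a unique $(\theta_*,s_*)$ such that $\Phi(\theta,s_*)\le\Phi(\theta_*,s_*)\le\Phi(\theta_*,s)$ for all $\theta$ and $s$. It is an interior point, depends smoothly on $(\alpha,\beta,p)$, and satisfies $\Phi_{\theta\theta}<0<\Phi_{ss}$. Moreover, $J_p=\Phi(\theta_*,s_*)>0$ and
\begin{equation}\label{eq:growth}
\Phi(\theta_*,s)\ge J_p+c\min\{(s-s_*)^2,1\}\qquad(s\ge s_0),
\end{equation}
with $c>0$ locally uniform in the parameters.
\end{lemma}

\begin{proof}
We have $\Phi_s=g(\theta s^{-p})$, where
\[
g(z)=\beta\ln(1+z\beta^{-p})+(1-\beta)\ln(1-z(1-\beta)^{-p}).
\]
The function $g$ is strictly concave, with $g(0)=0$ and $g'(0)=\beta^{1-p}-(1-\beta)^{1-p}>0$. It tends to $-\infty$ at $(1-\beta)^p$. So it has one positive zero $z_*$, and $g'(z_*)<0$. Along the curve $\theta=z_*s^p$, $s_0\le s<(1-\alpha)z_*^{-1/p}$, the derivative
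\[
\Phi_\theta=\int_\alpha^{\beta s}\frac{du}{u^p+\theta}-\int_{1-\alpha}^{(1-\beta)s}\frac{du}{u^p-\theta}
\]
starts positive and tends to $-\infty$. Let $(\theta_*,s_*)$ be a point of the curve where it vanishes.

The function $\Phi(\cdot,s_*)$ is strictly concave and vanishes at $0$. The function $\Phi(\theta_*,\cdot)$ strictly decreases up to $s_*$ and strictly increases afterwards. Also $\Phi_{ss}=-pz_*g'(z_*)/s_*>0$ at $(\theta_*,s_*)$. So this point is a strict saddle point, hence the only saddle point, and $J_p>0$ and \eqref{eq:growth} follow. The Hessian has negative determinant there, and the implicit function theorem gives smoothness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(a)]
Passing to subsequences, we may assume that $\alpha$ converges and, in the valid case, that $h(n)\to p\in(1,+\infty]$. Validity implies $h(u)/h(n)\to1$ uniformly for $u/n$ in compact subsets of $(0,+\infty)$.

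Suppose that $p<+\infty$. In both cases $f(j)/f(n)\sim(j/n)^p$ uniformly for $j/n$ in compact subsets of $(0,+\infty)$. Also $f(j)\ge c(j/n)^qf(n)$ for $j\ge n$, with fixed $q>1$ and $c>0$. Comparing sums with integrals gives
\[
n^{-1}L_{k,\ell(k)}(\theta f(n))-\Phi\big(\theta,k/(\beta n)\big)\to0,
\]
uniformly over all targets $k$ and over $\theta$ in compact subsets of $[0,(1-\lim\alpha)^p)$. The choice $\theta=\theta_*$ shows that $\Lambda\ge n(J_p-o(1))$. For $k=\lceil\beta s_*n\rceil$, the limit function has a strict interior maximum, so concavity gives $\Lambda(k)\le n(J_p+o(1))$. Theorem~\ref{thm:main} and the continuity of $J_p$ in $p$ finish this case.

For the case $p=+\infty$, consider any increasing $f$ with $f(j)\ge(j/y)^qf(y)$ for $j\ge y$, where $q>1$. Let $k_0=\lceil\beta y/(1-\beta)\rceil\le y$ be the smallest target, and put
\[
R=\sum_{j=x}^{k_0-1}\ln\frac{f(y)}{f(j)} .
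\]
The first $k_0-x$ balls all go to bin $1$ with probability at least $2^{-n}e^{-R}$. On the other hand, every target satisfies
\[
L_{k,\ell(k)}(f(y)/2)\ge R-n\ln2-\sum_{j\ge y}(y/j)^q .
\]
By Lemma~\ref{lem:mart}, $|\ln\Prob(\Reach_\beta)+R|\le C_qn$, with $C_q$ depending only on $q$.

Put $J_\infty=\int_\alpha^{\beta s_0}\ln((1-\alpha)/u)\,du>0$. Applying the last estimate to $f(j)=j^p$, $p\ge2$, and using the previous case, we get $|J_p-pJ_\infty|\le C_2$. Applying it to a valid $f$ with $h(n)\to\infty$, we get
\[
-\ln\Prob(\Reach_\beta)\sim R\sim nh(n)J_\infty\sim nJ_{h(n)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(b)]
Define the \emph{height} of a state $k$ to be $k_1-\beta|k|$. It starts negative and changes by $1-\beta$ or $-\beta$ at each step. Hence $\Reach_\beta$ occurs exactly when the process visits the strip of heights $[0,1)$. The states in this strip are the $[N,\beta]$, with heights $\delta_N=\lceil\beta N\rceil-\beta N$. Because monopoly occurs, the strip is visited finitely often. Decomposing according to the last visit,
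\begin{equation}\label{eq:lastexit}
\Prob(\Reach_\beta)=\sum_NG(a,[N,\beta])\,e_N,
\end{equation}
where $e_N$ is the probability of never returning to the strip from $[N,\beta]$.

\emph{Step 1: the factors $e_N$.} Consider the random walk that steps by $1-\beta$ with probability $q=\beta^p/(\beta^p+(1-\beta)^p)$ and by $-\beta$ otherwise. Its drift $q-\beta$ is negative. Let $e(\delta)$ be the probability that, started from $\delta$, it is negative at all positive times. This function is nonincreasing, and it is positive on $[0,\beta)$. We claim that $e_N-e(\delta_N)\to0$.

For fixed $m$, couple the height and the walk from $\delta_N$ so that their first $m$ steps agree with probability $1-o(1)$ as $N\to\infty$. Except with a probability that is small for large $m$, uniformly in $N$, the walk is negative at all times from $m$ on. Assume that both of these events occur. If the walk is nonnegative at one of the times $1,\dots,m$, then both processes return to the strip. Otherwise we continue the coupling so that the height stays at or below the walk. This is possible because at negative heights bin $1$ is chosen with probability less than $q$. Then neither process returns, and the claim follows.

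\emph{Step 2: the main terms.} Put $F_\pm(u)=\ln(1\pm\theta_*u^{-p})$ and
\[
\lambda=F_+(\beta s_*)-F_-((1-\beta)s_*),\qquad A=F_+(\alpha)+F_-(1-\alpha)+(1-2\beta)\lambda .
\]
Since $g(z_*)=0$, we have $F_+(\beta s_*)=(1-\beta)\lambda$ and $F_-((1-\beta)s_*)=-\beta\lambda$. Note that $\lambda$ depends only on $p$ and $\beta$.

Write $k=[N,\beta]$ and $N=sn=s_*n+w\sqrt n$. Only terms with $k\ge a$ contribute to \eqref{eq:lastexit}, and these have $s\ge s_0$. Let $\theta=\theta_*n^p$. Let $Q$ be the law with rates $f(j)+\theta$ in bin $1$ and $f(j)-\theta$ in bin $2$. By \eqref{eq:tilt} and \eqref{eq:visit},
\begin{equation}\label{eq:Gtilt}
G(a,k)=(k_1^{-p}+k_2^{-p})\,e^{-L}\,\phi^Q(0),\qquad L=L_{k_1+1,k_2+1}(\theta),
\end{equation}
where $\phi^Q$ is the density of $T_1(k_1+1)-T_2(k_2+1)$ under $Q$.

Suppose that $w$ is bounded, and evaluate all derivatives of $\Phi$ at the saddle point. The trapezoidal rule gives
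\[
L=n\Phi(\theta_*,s)+\lambda\delta_N+\tfrac12A+o(1)=nJ_p+\tfrac12\Phi_{ss}w^2+\lambda\delta_N+\tfrac12A+o(1).
\]
The mean and variance of $\phi^Q$ are the first derivative and minus the second derivative of $L_{k_1+1,k_2+1}$ at $\theta$. They equal $n^{1/2-p}(\Phi_{\theta s}w+o(1))$ and $n^{1-2p}(v+o(1))$, where $v=-\Phi_{\theta\theta}$. Put $b=\Phi_{ss}+\Phi_{\theta s}^2/v$. By Lemma~\ref{lem:lclt}, uniformly for bounded $w$,
\begin{equation}\label{eq:Gmain}
G(a,k)\sim\frac{(\beta^{-p}+(1-\beta)^{-p})\,e^{-A/2}}{s_*^p\sqrt{2\pi vn}}\;e^{-nJ_p}\,e^{-bw^2/2}\,e^{-\lambda\delta_N}.
\end{equation}

\emph{Step 3: the other terms.} For every contributing $N$, the variance of $\phi^Q$ is at least $cn^{1-2p}$. Also $L\ge n\Phi(\theta_*,s)-C$, since the summands in $L$ are monotone and bounded. By \eqref{eq:Gtilt}, Lemma~\ref{lem:lc} and \eqref{eq:growth},
\[
G(a,k)\le Cn^{-1/2}s^{-p}\exp\big(-nJ_p-c\min\{w^2,n\}\big).
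\]
As $p>1$, the terms with $|w|>W$ sum to at most $(\eps_W+o(1))e^{-nJ_p}$, where $\eps_W\to0$ as $W\to\infty$.

\emph{Step 4: summation.} The limit
\[
\kappa=\lim_{M\to\infty}\frac1M\sum_{N=N_0+1}^{N_0+M}e^{-\lambda\delta_N}e(\delta_N)
\]
exists uniformly in $N_0$ and is positive. For rational $\beta$ this follows from periodicity. For irrational $\beta$ it follows from equidistribution, since $e^{-\lambda\delta}e(\delta)$ is monotone in $\delta$. Now insert Step 1 and \eqref{eq:Gmain} into \eqref{eq:lastexit}, and sum over blocks of $M$ consecutive values of $N$. Let $n\to\infty$, then $M\to\infty$, then $W\to\infty$. The Gaussian factor contributes $\sqrt{2\pi n/b}$. Since $vb=\Phi_{\theta s}^2-\Phi_{\theta\theta}\Phi_{ss}$, we obtain the theorem with
\begin{equation}\label{eq:K}
K_p(\alpha,\beta)=\frac{\kappa\,(\beta^{-p}+(1-\beta)^{-p})\,e^{-A/2}}{s_*^p\,\sqrt{\Phi_{\theta s}^2-\Phi_{\theta\theta}\Phi_{ss}}}.
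\end{equation}
\end{proof}

\subsection{The threshold one half}

At $\beta=1/2$ an extra factor $n^{-1/2}$ appears. For $p>1/2$ and $0\le\theta<(1-\alpha)^p$, let
\[
\Psi(\theta)=\int_\alpha^{1-\alpha}\ln(1+\theta u^{-p})\,du+\int_{1-\alpha}^\infty\ln(1-\theta^2u^{-2p})\,du .
\]
This function is strictly concave, $\Psi'(0)>0$, and $\Psi'\to-\infty$ at the right endpoint. So it has an interior maximizer $\theta_0$. The rate $\Psi(\theta_0)$ was found in \cite{OS}. The proof below follows the method of Bahadur and Ranga Rao \cite{BR}.

\begin{theorem}\label{thm:half}
Let $f(j)=j^p$ with $p>1/2$. As $n\to\infty$ with $\alpha$ in a compact subset of $(0,1/2)$,
\[
\Prob(\Reach_{1/2})\sim\frac{2\,e^{-n\Psi(\theta_0)}}{\theta_0\sqrt{2\pi n\,|\Psi''(\theta_0)|\,(1+\theta_0\alpha^{-p})(1-\theta_0(1-\alpha)^{-p})}}.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:sym} with $m=y$ gives $\Prob(\Reach_{1/2})=2\Prob(Y<0)$. Put $\theta=\theta_0n^p$ and
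\[
L=-\ln\Ex\,e^{-\theta Y}=\sum_{j=x}^{y-1}\ln(1+\theta j^{-p})+\sum_{j\ge y}\ln(1-\theta^2j^{-2p}).
\]
By the trapezoidal rule,
\[
L=n\Psi(\theta_0)+\tfrac12\ln\big[(1+\theta_0\alpha^{-p})(1-\theta_0(1-\alpha)^{-p})\big]+o(1).
\]
The law $dQ=e^{L-\theta Y}d\Prob$ has rates $f(j)+\theta$ in bin $1$ and $f(j)-\theta$ in bin $2$. Under it, $Y$ has variance $\sigma^2\sim n^{1-2p}|\Psi''(\theta_0)|$ and mean $O(n^{-p})=o(\sigma)$. Let $\phi^Q$ be its density. Since $\theta\sigma\to\infty$, Lemma~\ref{lem:lclt} gives
\[
\Prob(Y<0)=\frac{e^{-L}}\theta\int_0^\infty e^{-t}\phi^Q(-t/\theta)\,dt\sim\frac{e^{-L}}{\theta\sigma\sqrt{2\pi}} .\qedhere
\]
\end{proof}

\section{The time until imbalance}\label{sec:time}

From now on the initial state $a$ is fixed. The next theorem combines Lemma~\ref{lem:visit} with the convergence of densities that was used for the losing bin in \cite{CL,GG2}.

\begin{theorem}\label{thm:local}
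Let the $B$ bins have feedback functions $f_i$ with $\sum_j1/f_i(j)<+\infty$. Let $g_i$ be the density of $T_i(+\infty)$, and put $c_a=\int_0^\infty\prod_ig_i(t)\,dt$. Then $0<c_a<+\infty$ and
\[
G(a,k)\sim c_a\,\frac{\sum_if_i(k_i)}{\prod_if_i(k_i)}\qquad\text{as }\min_ik_i\to\infty .
\]
\end{theorem}

Summing over the states $(j,N-j)$ gives the following.

\begin{corollary}\label{cor:time}
Consider two bins and any $f$ with $S_1(1)<+\infty$. Let $m\to\infty$ and $N\ge2m$. The probability that both bins hold at least $m$ balls when the total is $N$ is asymptotic to
\[
2c_a\sum_{j=m}^{N-m}\frac1{f(j)} .
\]
\end{corollary}

The case $m=\lceil\alpha N\rceil$ is \cite[Theorem 5]{O} without validity or monotonicity. The corollary also removes the restriction on the width of the window in \cite[Theorem 6]{O}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The density $g_{i,m}$ is the convolution of the density of $X(i,a_i)$ with the law of $R_m=\sum_{j=a_i+1}^mX(i,j)$. Hence $g_{i,m}\le f_i(a_i)$. Since $R_m$ converges almost surely to a finite limit $R_\infty$, and translation is continuous in $L^1$, we have $g_{i,m}\to g_i$ in $L^1$. So the integral in Lemma~\ref{lem:visit} converges to $c_a<+\infty$. For each $t>0$ we have $\Prob(R_\infty<t)>0$. Hence $g_i>0$ on $(0,+\infty)$, and $c_a>0$.
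\end{proof}

\section{The number of ties}\label{sec:ties}

Consider two bins, and assume only that $S_2(1)<+\infty$. Let $\tau$ be the supremum of the levels at which ties occur ($\tau=0$ if there are none), and let $\Ties$ be the number of ties. With $Y_m$ and $Y$ as in Section~\ref{sec:embed}, put $W_m=Y-Y_m$. Let $c_a$ be the density of $Y$ at $0$; this agrees with the previous section when $S_1(1)<+\infty$.

\begin{theorem}\label{thm:ties}
(a) We have $c_a>0$ and
\[
\Prob_a(\tau\ge m)\sim2c_a\,\Ex|W_m|=\Theta\big(\sqrt{S_2(m)}\big).
\]
If $\sup_{j\ge m}f(j)^{-2}=o(S_2(m))$, then $\Prob_a(\tau\ge m)\sim4c_a\sqrt{S_2(m)/\pi}$.

(b) Let $f$ be regularly varying of index $p>1/2$, and put $\gamma=2p-1$. Then
\[
\Prob_a(\Ties>n)\sim4c_a\,\Ex[Z^\gamma]\,\sqrt{S_2(n^2)/\pi},
\]
where $Z\ge0$ has the law determined by the moments
\[
\Ex[Z^r]=r!\,\mu_1\cdots\mu_r,\qquad\mu_r=\frac{\Gamma(r/(2\gamma))}{\sqrt\gamma\;\Gamma(r/(2\gamma)+1/2)} .
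\]
\end{theorem}

\begin{corollary}
For $f(j)=j^p$ with $p>1/2$,
\[
\Prob_a(\Ties>n)\sim\frac{4c_a\,\Ex[Z^{2p-1}]}{\sqrt{\pi(2p-1)}}\;n^{1-2p}.
\]
\end{corollary}

For power functions, the decay in (a) is due to \cite{JFRT}.\footnote{The constant printed in the arXiv version of \cite{JFRT} is a quarter of ours. For P\'olya's urn from $(1,1)$ we have $c_a=1/4$, and our formulas give $\Prob(\tau\ge m)\sim(\pi m)^{-1/2}$ and $\Prob(\Ties>n)\sim1/n$. Both agree with the description of this urn as a uniform mixture of biased random walks.}

\begin{proof}[Proof of Theorem~\ref{thm:ties}]
(a) Let $m>m_0=\max(a_1,a_2)$. The variable $W_m$ is symmetric and independent of $Y_m$, so Lemma~\ref{lem:sym} gives
\[
\Prob(\tau\ge m)=\Prob(|Y_m|<|W_m|).
\]
The density of $X(1,m_0)-X(2,m_0)$ is positive, bounded and Lipschitz. The density $\phi_m$ of $Y_m$ is its convolution with a probability measure that converges weakly as $m\to\infty$. So the $\phi_m$ are positive and uniformly Lipschitz, and $\phi_m(0)\to c_a>0$. It follows that
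\[
\Prob(\tau\ge m)=2\phi_m(0)\,\Ex|W_m|+O(\Ex\,W_m^2).
\]
Here $\sigma^2=\Ex\,W_m^2=2S_2(m)\to0$. By Lemma~\ref{lem:lc} the density of $W_m$ is at most $1/\sigma$, so $\sigma/4\le\Ex|W_m|\le\sigma$. Under the extra hypothesis $W_m/\sigma$ is asymptotically normal, and $\Ex|W_m|\sim\sigma\sqrt{2/\pi}$.

(b) We first count the ties that precede a given one, by the method of moments. For $m_0\le k<l$, let $\psi_{k,l}$ be the density at $0$ of $\sum_{j=k}^l(X(1,j)-X(2,j))$. By \eqref{eq:visit} and the Markov property,
\[
\rho(k,l):=\Prob(\text{tie at }k\mid\text{tie at }l)=\frac{2\psi_{k,l}}{f(k)}\cdot\frac{\phi_{k+1}(0)}{\phi_{l+1}(0)} .
\]
The last ratio is bounded, and tends to $1$ as $k\to\infty$. Regular variation gives $S_2(k,l+1)\ge c\min(k,l-k)/f(k)^2$. So Lemma~\ref{lem:lc} yields
\[
\rho(k,l)\le C\min(k,l-k)^{-1/2}.
\]
If $l\to\infty$ and $k/l\to t\in(0,1)$, then $S_2(k,l+1)\sim k(1-t^\gamma)/(\gamma f(k)^2)$. So Lemma~\ref{lem:lclt} yields
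\[
\sqrt l\,\rho(k,l)\to\sqrt{\frac\gamma{\pi t(1-t^\gamma)}} .
\]

Let $M_l$ be the number of ties at levels below $l$, and put $b_r(l)=\Ex\big[\binom{M_l}r\mid\text{tie at }l\big]$. Classifying sets of $r$ ties by their last element, we get
\[
b_r(l)=\sum_{k=m_0}^{l-1}\rho(k,l)\,b_{r-1}(k),\qquad b_0=1 .
\]
Since
\[
\int_0^1t^{(r-1)/2}\sqrt{\frac\gamma{\pi t(1-t^\gamma)}}\,dt=\mu_r,
\]
induction and dominated convergence give $b_r(l)\sim\mu_1\cdots\mu_r\,l^{r/2}$. The $\mu_r$ decrease, so the moments $r!\,\mu_1\cdots\mu_r$ determine a distribution. Thus, given a tie at level $l$, $M_l/\sqrt l$ converges to $Z$ in law and in all moments. By the Markov property the same holds given $\tau=l$.

We finish as in Breiman's lemma \cite{Br}. If there is a tie, then $\Ties=M_\tau+1$. By (a),
\[
H(m):=\Prob(\tau\ge m)\sim4c_a\sqrt{S_2(m)/\pi},
\]
and this is regularly varying of index $-\gamma/2$. Fix $\delta>0$. Given $\tau\ge\delta n^2$, the pair $(\tau/(\delta n^2),M_\tau/\sqrt\tau)$ converges in law to $(P,Z)$, where $P$ is independent of $Z$ and $\Prob(P>t)=t^{-\gamma/2}$ for $t\ge1$. Hence
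\[
\frac{\Prob(\Ties>n,\ \tau\ge\delta n^2)}{H(n^2)}\to\delta^{-\gamma/2}\,\Prob(\delta PZ^2\ge1)=\Ex\min\{\delta^{-\gamma/2},Z^\gamma\}.
\]
Fix an integer $r>\gamma$. By Markov's inequality and Karamata's theorem, for large $n$,
\[
\Prob(\Ties>n,\ \tau<\delta n^2)\le Cn^{-r}\,\Ex[\tau^{r/2};\tau<\delta n^2]\le C'\delta^{(r-\gamma)/2}H(n^2),
\]
with $C'$ independent of $\delta$. Letting $\delta\to0$ gives $\Prob(\Ties>n)\sim\Ex[Z^\gamma]\,H(n^2)$.
\end{proof}

\section{An extension and open problems}\label{sec:last}

\begin{itemize}
\item The share at one prescribed time can be estimated in the same way. Take two bins started from $(x,y)$, and let $x<k\le N-y$. Bin $1$ has at least $k$ balls when the total is $N$ exactly if $T_1(k)<T_2(N-k+1)$. Put $\Lambda'=\max_\theta L_{k,N-k+1}(\theta)$. Markov's inequality and the proof of the lower bound in Theorem~\ref{thm:main} place the probability of this event between $e^{-\Lambda'}(44(1+\Lambda'))^{-2}$ and $e^{-\Lambda'}$, for every $f$.

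\item We have not optimized the polynomial factors in Theorem~\ref{thm:main}. We obtain the constant factor only for two bins and power functions. It would be interesting to find it for three or more bins, where one must decide how the challengers divide the effort of catching up.

\item The upper bound in Theorem~\ref{thm:main} uses $\beta\le1/2$ to ensure that no challenger needs to pass the leader. With $B\ge3$ a bin can lead with less than half of the balls, and the theorem does not cover that case.
\end{itemize}

\end{document}
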